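\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\dd}{{\rm d}}
\newcommand{\ds}{\stackrel{\star}{,}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cP}{{\cal P}}
\newcommand{\vt}{\vartheta}

\title{\bf AdS-inspired noncommutative gravity\\ to all orders in $\theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the action of $SO(1,3)_\star$ MacDowell-Mansouri gravity to all orders in the Seiberg-Witten (SW) expansion. Its explicit form was previously known through second order. We reduce the SW equation to an ordinary differential equation for the covariant derivatives. When $\theta^{\mu\nu}$ has rank two, as it does for spatial noncommutativity, this equation is integrable, and we solve it by a Birkhoff factorization. The result is a closed, manifestly gauge covariant Lagrangian, valid for arbitrary fields. For rank four, three factorizations give the exact action of a SW map that reproduces the known second order result. For fields independent of the two noncommuting coordinates the series converges for every $\theta$ and sums to matrix exponentials. It follows that Bianchi I cosmologies and planar AdS black holes receive no corrections when $\theta^{\mu\nu}$ is tangent to their homogeneous slices.
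\end{abstract}

\section{Introduction}

The usual setting for field theory on noncommutative (NC) spacetime is the Moyal product
\begin{equation}
(f\star g)(x)=\exp\Big(\frac i2\theta^{\mu\nu}\frac{\partial}{\partial x^\mu}\frac{\partial}{\partial y^\nu}\Big)f(x)g(y)\Big|_{y=x}\ . \label{moyal}
\end{equation}
Seiberg and Witten showed that a gauge theory built with this product can be written in terms of ordinary gauge fields \cite{SW}, and the enveloping algebra method extends their map to any gauge group \cite{JMSSW}. The Seiberg-Witten (SW) map is obtained from a differential equation in $\theta^{\mu\nu}$. Exact expressions are known for $U(1)$ \cite{abelian}. An all-orders construction based on equivalences of $\star$-products was given in \cite{JSW}, where non-abelian groups are reached through extra dimensions. The non-abelian differential equation itself has been solved recursively, in powers of $\theta$ \cite{UY} or of the gauge field \cite{Martin}.

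Applied to local Lorentz symmetry, the SW map gives deformations of General Relativity with no new fields \cite{Cham,AC}. The odd orders of the expanded action vanish \cite{AC}. The second order was put in gauge covariant form by Dimitrijevi\'c, Radovanovi\'c and \v Stefan\v ci\'c for the MacDowell-Mansouri action \cite{DRS}, and by Aschieri, Castellani and Dimitrijevi\'c for the Einstein-Cartan action \cite{ACD}. The latter paper also gives a recursion for the higher orders. Later calculations, in the $SO(2,3)_\star$ model \cite{SO23} and in the Fedosov approach \cite{Dobrski}, again stop at second order; see the reviews \cite{reviews}. So does recent work on SW-deformed black holes \cite{QDE}. We are not aware of a solution of the recursion for these actions.

In this paper we obtain the action to all orders. If the commutative Lagrangian is $\Tr W(\nabla,e)$, with $\nabla_\mu$ the covariant derivative and $e_\mu$ the vielbein, the NC action is
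\begin{equation}
S=\int\dd^4x\,\Tr\ \cT^\top W(\cT\nabla,\cT e)\ . \label{intro}
\end{equation}
The linear maps $\cT$ and $\cT^\top$ are given explicitly in (\ref{T}), (\ref{Ttop}) and (\ref{gexplicit}), and are built from covariant derivatives alone. For $\theta^{\mu\nu}$ of rank two, (\ref{intro}) is the sum of the series begun in \cite{DRS}. For rank four it is the exact action for a SW map whose Lagrangian agrees with that of \cite{DRS} through second order.

The reason a closed form exists is that the rank two SW equation reduces to $v'=[v^2,u]$, where $u$ and $v$ are covariant derivatives. This equation belongs to the hierarchy of the Manakov top \cite{Manakov} and is the basic example of an integrable equation on an associative algebra \cite{MS}. The factorization method that solves it is also classical \cite{RSTS}. To our knowledge, the connection with the SW equation, the solution for adjoint fields and the resulting action are new.

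Section 2 defines the model. In Section 3 we derive the operator form of the SW equation and of the action. Section 4 contains the exact solution. In Section 5 we evaluate the action in elementary terms for translation invariant fields, and apply it to cosmology and black branes. The appendices collect $\gamma$-matrix identities and the explicit factorization.

\section{AdS gravity and its NC deformation}

The independent fields are the spin connection $\omega_\mu^{ab}$ and the vielbein $e^a_\mu$. With the conventions of Appendix A we set
\begin{equation}
A_\mu=\tfrac14\omega_\mu^{ab}\gamma_{ab}\ ,\quad e_\mu=e_\mu^a\gamma_a\ ,\quad
\nabla_\mu=\partial_\mu+A_\mu\ ,\quad F_{\mu\nu}=[\nabla_\mu,\nabla_\nu]=\tfrac14R_{\mu\nu}^{ab}\gamma_{ab}\ .
\end{equation}
The matrices $\omega_\mu$ and $R_{\mu\nu}$ of \cite{DRS} are $iA_\mu$ and $iF_{\mu\nu}$. The MacDowell-Mansouri action \cite{MM} is $S_0=\int\dd^4x\Tr W$, where
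\begin{equation}
W=-\frac{il^2}{64\pi G_N}\epsilon^{\mu\nu\rho\sigma}\Big(F_{\mu\nu}F_{\rho\sigma}-\frac1{l^2}F_{\mu\nu}e_\rho e_\sigma+\frac1{4l^4}e_\mu e_\nu e_\rho e_\sigma\Big)\gamma_5\ . \label{W}
\end{equation}
In terms of forms, with wedge products understood,
\begin{equation}
S_0=-\frac{l^2}{64\pi G_N}\int\epsilon_{abcd}\Big(R^{ab}-\frac{e^ae^b}{l^2}\Big)\Big(R^{cd}-\frac{e^ce^d}{l^2}\Big)\ . \label{S0}
\end{equation}
Its three terms are the Gauss-Bonnet, Einstein-Hilbert and cosmological terms, with $\Lambda=-3/l^2$. The de Sitter case follows from $l^2\to-l^2$.

The NC action of \cite{DRS} is
\begin{equation}
S=\int\dd^4x\Tr\hat W\ , \label{S}
\end{equation}
where $\hat W$ is obtained from $W$ by using NC fields and $\star$-products. Sections 3 and 4 do not depend on the particular form (\ref{W}). There $W$ may be any polynomial in $F_{\mu\nu}$, in adjoint fields $\Phi$ and in their covariant derivatives. Since $D_\mu\Phi=[\nabla_\mu,\Phi]$, it is a polynomial $W(\nabla,\Phi)$. In our case the fields $\Phi$ are $e_\mu$ and $\gamma_5$.

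To define the NC fields, choose a piecewise linear path $\theta^{\mu\nu}(t)$, $0\le t\le1$, from $0$ to $\theta^{\mu\nu}$, and put $\vt^{\alpha\beta}=-\frac i4\dot\theta^{\alpha\beta}$. The SW equations \cite{SW,UY} are
\begin{align}
\frac{\dd\hat A_\mu}{\dd t}&=\vt^{\alpha\beta}\{\hat A_\alpha\ds\partial_\beta\hat A_\mu+\hat F_{\beta\mu}\}\ ,\label{SWA}\\
\frac{\dd\hat\Phi}{\dd t}&=\vt^{\alpha\beta}\{\hat A_\alpha\ds\partial_\beta\hat\Phi+D_\beta\hat\Phi\}\ .\label{SWPhi}
\end{align}
The $\star$-product is taken at $\theta^{\mu\nu}(t)$, and the initial values are the commutative fields. The straight path $t\theta^{\mu\nu}$ gives the recursion used in \cite{DRS,ACD}. Other paths give SW maps that differ from it by gauge transformations and covariant field redefinitions \cite{AK}. Since $\hat A_\mu$ remains even in the $\gamma$-matrices, it commutes with $\gamma_5$, and $\hat\gamma_5=\gamma_5$ solves (\ref{SWPhi}).

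Until Section 5 all expressions are formal power series in $\theta$. Each evolution equation below has a right hand side of order $\theta$, so it has a unique solution order by order. Actions are considered up to total derivatives, and $\int\Tr$ is therefore cyclic.

Cyclicity and $[\hat A_\mu,\gamma_5]=0$ give the usual Chern-Simons identity
\begin{equation}
\int\Tr\hat F\wedge_\star\hat F\gamma_5=\int\dd\Tr\Big(\hat A\wedge_\star\dd\hat A+\tfrac23\hat A\wedge_\star\hat A\wedge_\star\hat A\Big)\gamma_5\ .
\end{equation}
The deformed Gauss-Bonnet term, whose effect was left open in \cite{DRS}, thus contributes to the field equations at no order in $\theta$.

\section{Operator form of the Seiberg-Witten map}

\subsection{Fields}

Let $\cA$ be the algebra of power series in $\theta$ whose coefficients are matrix differential operators. To a matrix function $f$ we assign the operator $\ell(f)\in\cA$ defined by $\ell(f)\psi=f\star\psi$. From (\ref{moyal}),
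\begin{equation}
\ell(f\star g)=\ell(f)\ell(g)\ ,\quad[\partial_\mu,\ell(f)]=\ell(\partial_\mu f)\ ,\quad
\frac{\dd}{\dd t}\ell(f)=\ell(\dot f)+\vt^{\alpha\beta}\{\partial_\alpha,\ell(\partial_\beta f)\}\ . \label{ell}
\end{equation}
The last term equals $\frac i2\dot\theta^{\alpha\beta}\ell(\partial_\alpha f)\partial_\beta$, because $\vt^{\alpha\beta}\partial_\alpha\partial_\beta f=0$.

Put $a_\mu=\ell(\hat A_\mu)$ and $p_\mu=\partial_\mu+a_\mu$. Then $[p_\mu,p_\nu]=\ell(\hat F_{\mu\nu})$ and $[p_\mu,\ell(\hat\Phi)]=\ell(D_\mu\hat\Phi)$. Equations (\ref{SWA}) and (\ref{SWPhi}) now take the same form. For both $X=p_\mu$ and $X=\ell(\hat\Phi)$,
\begin{align}
\dot X&=\vt^{\alpha\beta}\Big(\{a_\alpha,[\partial_\beta,X]+[p_\beta,X]\}+\{\partial_\alpha,[\partial_\beta,X]\}\Big)\nonumber\\
&=\vt^{\alpha\beta}\Big(\{p_\alpha,[p_\beta,X]\}+\{p_\alpha,[\partial_\beta,X]\}+\{\partial_\beta,[p_\alpha,X]\}\Big)\ . \label{Xdot}
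\end{align}
By the identity
\begin{equation}
\{x,[y,X]\}+\{y,[x,X]\}=[\{x,y\},X]\ , \label{id}
\end{equation}
the last two terms add up to $[K,X]$, with $K=\vt^{\alpha\beta}\{p_\alpha,\partial_\beta\}$. They are removed by a similarity transformation. Let $\dot U=KU$ and $U(0)=1$, and define
\begin{equation}
\nabla_\mu(t)=U^{-1}p_\mu U\ ,\qquad\Phi(t)=U^{-1}\ell(\hat\Phi)U\ . \label{conj}
\end{equation}
These operators equal $\nabla_\mu$ and $\Phi$ at $t=0$, and each of them satisfies
\begin{equation}
\dot X=\cG X\ ,\qquad\cG X=\vt^{\alpha\beta}\{\nabla_\alpha(t),[\nabla_\beta(t),X]\}\ . \label{flow}
\end{equation}
The $\star$-product and the bare potential have disappeared. Equation (\ref{flow}) is the SW equation for constant matrices with $A_\mu$ replaced by $\nabla_\mu$, which explains the usefulness of constant fields in \cite{DRS}.

\subsection{Action}

We must now recover $\int\Tr\hat W$ without knowing $U$. Regard a map $X\mapsto\sum P_iXQ_i$ as the element $\sum P_i\otimes Q_i$ of $\cA\otimes\cA^{\rm op}$, the sum being finite at each order. Its transpose is the map $X\mapsto\sum Q_iXP_i$. Transposition reverses the order of composition. Expanding (\ref{flow}), we find
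\begin{equation}
\cG X=\vt^{\alpha\beta}\big(\{\nabla_\alpha\nabla_\beta,X\}-2\nabla_\alpha X\nabla_\beta\big)\ ,\qquad
(\cG+\cG^\top)X=\vt^{\alpha\beta}\{[\nabla_\alpha,\nabla_\beta],X\}\ , \label{Gtop}
\end{equation}
with all operators at time $t$. Define $T$ by $\dot T=\cG T$ and $T(0)=1$, so that $\nabla_\mu(t)=T\nabla_\mu$ and $\Phi(t)=T\Phi$.

Let $\hat Z(t)$ solve the linear equation
\begin{equation}
\frac{\dd\hat Z}{\dd t}=\vt^{\alpha\beta}\Big(\{\hat A_\alpha\ds\partial_\beta\hat Z+D_\beta\hat Z\}-\{\hat F_{\alpha\beta}\ds\hat Z\}\Big) \label{Z}
\end{equation}
with the final condition $\hat Z(1)=\hat W$. By cyclicity and partial integration, the first term on the right integrates to
\begin{equation}
2\vt^{\alpha\beta}\int\Tr\big(-2\partial_\beta\hat A_\alpha+[\hat A_\alpha\ds\hat A_\beta]\big)\star\hat Z=2\vt^{\alpha\beta}\int\Tr\hat F_{\alpha\beta}\star\hat Z\ .
\end{equation}
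This cancels the integral of the second term. Hence $\int\Tr\hat W=\int\Tr\hat Z(0)$.

Next consider $Z(t)=U^{-1}\ell(\hat Z)U$. The calculation of Section 3.1 and equation (\ref{Gtop}) give
\begin{equation}
\dot Z=\cG Z-\vt^{\alpha\beta}\{[\nabla_\alpha(t),\nabla_\beta(t)],Z\}=-\cG^\top Z\ .
\end{equation}
Since $\dot T^\top=T^\top\cG^\top$, the operator $T^\top Z$ does not depend on $t$. At $t=0$ it is multiplication by $\hat Z(0)$. At $t=1$ we have $Z=W(T\nabla,T\Phi)$, by (\ref{ell}) and (\ref{conj}). We conclude that $T^\top W(T\nabla,T\Phi)$, taken at $t=1$, is multiplication by a matrix function, and that
\begin{equation}
\int\dd^4x\Tr\hat W=\int\dd^4x\Tr\ T^\top W(T\nabla,T\Phi)\ . \label{master}
\end{equation}

Two properties of this formula will be needed. First, it is unchanged by a further similarity transformation $X\to kXk^{-1}$. Indeed $T$ becomes ${\rm Ad}_k\,T$, $T^\top$ becomes $T^\top{\rm Ad}_k^{-1}$, and $W$ is conjugated by $k$. We may therefore add any commutator $[\dot kk^{-1},X]$ to the right hand side of (\ref{flow}).

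Second, treat $\nabla_\mu$ and $\Phi$ as free symbols, and let $\delta$ be the derivation that acts on each symbol as $\cG$ does. Then
\begin{equation}
\frac{\dd}{\dd t}\,T^\top W(T\nabla,T\Phi)=T^\top(\cD W)(T\nabla,T\Phi)\ ,\qquad\cD=\delta+\cG^\top\ .
\end{equation}
The operator $\cD$ is linear in $\dot\theta^{\mu\nu}$. Write $\cD_\theta$ for its value at $\dot\theta^{\mu\nu}=\theta^{\mu\nu}$. A path made of consecutive segments $\theta_1,\dots,\theta_r$ then gives the Lagrangian
\begin{equation}
\Tr\ e^{\cD_{\theta_1}}\cdots e^{\cD_{\theta_r}}W\ . \label{expD}
\end{equation}
For example,
\begin{equation}
\cD_\theta(\Phi_1\Phi_2)=\frac i2\theta^{\alpha\beta}D_\alpha\Phi_1D_\beta\Phi_2-\frac i4\theta^{\alpha\beta}\{F_{\alpha\beta},\Phi_1\Phi_2\}\ . \label{composite}
\end{equation}
This is the rule for composite fields found in \cite{ACD}, and $\cD_\theta$ is an operator version of their recursion. Our task is to compute its exponential.

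\section{NC gravity to all orders}

We begin with rank two and the straight path. Thus
\begin{equation}
\theta^{\alpha\beta}=\theta\,(\xi_1^\alpha\xi_2^\beta-\xi_1^\beta\xi_2^\alpha)\ ,\qquad u=\xi_1^\alpha\nabla_\alpha\ ,\qquad v=\xi_2^\alpha\nabla_\alpha\ ,
\end{equation}
with constant vectors $\xi_1$, $\xi_2$. In four dimensions this covers every $\theta^{\mu\nu}$ with vanishing Pfaffian. We use $\tau=-i\theta t/2$ as the evolution parameter and denote $\dd/\dd\tau$ by a prime. Let $u_\tau$, $v_\tau$ be the evolved operators. By (\ref{id}), equation (\ref{flow}) reads
\begin{equation}
X'=\tfrac12[\{u_\tau,v_\tau\},X]-\{v_\tau,[u_\tau,X]\}\ .
\end{equation}
We may drop the commutator, as shown above. Then $u_\tau=u$ is constant, and the system becomes
\begin{equation}
v_\tau'=[v_\tau^2,u]\ ,\qquad X'=-\{v_\tau,[u,X]\}\ . \label{top}
\end{equation}
The first equation is the case $X=v_\tau$ of the second.

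\subsection{Lax equation}

The first equation in (\ref{top}) is solved by the standard factorization method \cite{RSTS}. Introduce a spectral parameter $\lambda$ and set
\begin{equation}
L=u+\lambda v\ ,\qquad H=L^2/\lambda\ .
\end{equation}
At each order in $\tau$, all quantities below are Laurent polynomials in $\lambda$. There is a unique factorization
\begin{equation}
e^{\tau H}=g_-^{-1}g \label{birkhoff}
\end{equation}
in which $g-1$ contains only positive powers of $\lambda$, $g_-$ contains no positive powers, and $g=g_-=1$ at $\tau=0$. This is shown in Appendix B, where $g$ is also computed.

Since $L$ commutes with $H$, we can define
\begin{equation}
L_\tau=gLg^{-1}=g_-Lg_-^{-1}\ .
\end{equation}
The first expression has no negative powers of $\lambda$ and has constant term $u$. The second has no powers above the first. Hence $L_\tau=u+\lambda v_\tau$ for some operator $v_\tau$ with $v_0=v$. Differentiating (\ref{birkhoff}) gives $g'g^{-1}-g_-'g_-^{-1}=L_\tau^2/\lambda$. The positive powers of this relation give
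\begin{equation}
g'g^{-1}=\lambda v_\tau^2\ . \label{gprime}
\end{equation}
Therefore $L_\tau'=[\lambda v_\tau^2,L_\tau]$, which is $v_\tau'=[v_\tau^2,u]$.

\subsection{Adjoint fields}

The vielbein and the remaining covariant derivatives obey the second equation in (\ref{top}). This is not a Lax equation, but it can be solved with the same factor $g$. Let $\Res$ denote the coefficient of $\lambda^{-1}$, and put $h_s=g\,e^{-sH}$, where $g$ is taken at $\tau$. We claim that the solution with initial value $X$ is
\begin{equation}
\cT X=X-\Res\ \frac1{\lambda^2}\int_0^\tau\dd s\ h_s\,\{L,[u,X]\}\,h_s^{-1}\ . \label{T}
\end{equation}

To prove this, set $C=[u,X]$ and
\begin{equation}
J=\frac X\lambda-\frac1{\lambda^2}\int_0^\tau\dd s\ e^{-sH}\{L,C\}e^{sH}\ ,\qquad Y=gJg^{-1}=\sum_nY_n\lambda^n\ .
\end{equation}
Because $g=1+O(\lambda)$, we have $\cT X=Y_{-1}$. The operator $\tilde C=g_-Cg_-^{-1}$ has no positive powers of $\lambda$. We call its constant term $\tilde C_0$.

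Since $[L,\{L,C\}]=\lambda[H,C]$, the $s$-integral in $[L,J]$ can be done:
\begin{equation}
[L,J]=\frac C\lambda+[v,X]-\frac1\lambda\big(C-e^{-\tau H}Ce^{\tau H}\big)=[v,X]+\frac1\lambda e^{-\tau H}Ce^{\tau H}\ .
\end{equation}
Conjugation by $g$ gives $[L_\tau,Y]=g[v,X]g^{-1}+\tilde C/\lambda$. The first term on the right has no residue, so
\begin{equation}
[u,Y_{-1}]+[v_\tau,Y_{-2}]=\tilde C_0\ . \label{res1}
\end{equation}
On the other hand, (\ref{gprime}) implies $Y'=[\lambda v_\tau^2,Y]-\lambda^{-2}\{L_\tau,\tilde C\}$. Taking the residue and using (\ref{res1}), we obtain
\begin{equation}
Y_{-1}'=[v_\tau^2,Y_{-2}]-\{v_\tau,\tilde C_0\}=\{v_\tau,[v_\tau,Y_{-2}]-\tilde C_0\}=-\{v_\tau,[u,Y_{-1}]\}\ .
\end{equation}
This proves the claim. By uniqueness, $\cT u=u$ and $\cT v=v_\tau$, so $\cT$ solves the whole nonlinear system (\ref{top}).

The proof used only associativity, and it remains valid when $X$ belongs to any $\cA$-bimodule. In particular, (\ref{T}) is the propagator as an element of $\cA\otimes\cA^{\rm op}$, and we may transpose it:
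\begin{equation}
\cT^\top X=X+\Big[u\,,\ \Res\ \frac1{\lambda^2}\int_0^\tau\dd s\ \{L,h_s^{-1}Xh_s\}\Big]\ . \label{Ttop}
\end{equation}

\subsection{Action}

We now set $\tau=-i\theta/2$ and insert (\ref{T}) and (\ref{Ttop}) into (\ref{master}). Both $u$ and $v$ commute with $\gamma_5$, so $\cT\gamma_5=\gamma_5$. The NC gravity action, to all orders and for arbitrary fields, is
\begin{equation}
\boxed{\ S=-\frac{il^2}{64\pi G_N}\int\dd^4x\ \epsilon^{\mu\nu\rho\sigma}\Tr\ \gamma_5\,\cT^\top\Big({\cal F}_{\mu\nu}{\cal F}_{\rho\sigma}-\frac1{l^2}{\cal F}_{\mu\nu}{\cal E}_\rho{\cal E}_\sigma+\frac1{4l^4}{\cal E}_\mu{\cal E}_\nu{\cal E}_\rho{\cal E}_\sigma\Big)\ } \label{main}
\end{equation}
where
\begin{equation}
{\cal F}_{\mu\nu}=[\cT\nabla_\mu,\cT\nabla_\nu]\ ,\qquad{\cal E}_\mu=\cT e_\mu\ .
\end{equation}

Gauge covariance is manifest. The ingredients are $\nabla_\mu$, $e_\mu$ and $\gamma_5$, and a local Lorentz transformation conjugates all of them by the same matrix. The Lagrangian is therefore invariant at each point.

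To express a given order through curvatures, move every $\nabla_\mu$ to the right and symmetrize, using $[\nabla_\mu,X]=D_\mu X$ and $[\nabla_\mu,\nabla_\nu]=F_{\mu\nu}$. The result has the form $\sum_kC^{\mu_1\dots\mu_k}\nabla_{(\mu_1}\cdots\nabla_{\mu_k)}$, with symmetric coefficients. We proved that this is a multiplication operator, so all coefficients with $k\ge1$ vanish. What remains is a polynomial in $e_\mu$, $F_{\mu\nu}$ and their covariant derivatives.

There are two simple checks. At first order $\cT X=X-\tau\{v,[u,X]\}$ and $\cT^\top X=X+\tau[u,\{v,X\}]$, and these reproduce (\ref{composite}). For a constant abelian field, with $[u,v]=-ib$, equation (\ref{top}) gives $v_\tau=v/(1-\theta b)$. The deformed field strength is thus $b/(1-\theta b)$, as found in \cite{SW}.

\subsection{Noncommutativity of rank four}

Any $\theta^{\mu\nu}$ is a sum $\theta_E+\theta_M$, where $\theta_E$ contains the components $\theta^{0i}$ and $\theta_M$ the components $\theta^{ij}$. Each part has rank at most two. Choose the path with the three segments $\frac12\theta_E$, $\theta_M$, $\frac12\theta_E$. Sections 4.1 and 4.2 apply on each segment, because $u$ and $v$ could be arbitrary elements of $\cA$.

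Let $\cT_1$ be the map (\ref{T}) for the first segment, built from $\nabla_\mu$. Let $\cT_2$ be the map for the second, built from $\cT_1\nabla_\mu$, and $\cT_3$ the map for the third, built from $\cT_2\cT_1\nabla_\mu$. Then (\ref{main}) holds with
\begin{equation}
\cT=\cT_3\cT_2\cT_1\ ,\qquad\cT^\top=\cT_1^\top\cT_2^\top\cT_3^\top\ . \label{rank4}
\end{equation}
This is the exact action (\ref{S}) for the SW map along the chosen path. To compare it with the straight path we use (\ref{expD}) and the symmetric splitting identity \cite{Strang}
\begin{equation}
e^{\frac12\cD_{\theta_E}}\,e^{\cD_{\theta_M}}\,e^{\frac12\cD_{\theta_E}}=1+\cD_\theta+\tfrac12\cD_\theta^2+O(\theta^3)\ .
\end{equation}
The two Lagrangians coincide through second order. Hence, for every constant $\theta^{\mu\nu}$, formula (\ref{main}) contains the second order action of \cite{DRS} and completes it to all orders.

\section{Translation invariant fields}

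Let $\theta^{12}=-\theta^{21}=\theta$ be the only nonzero components, and suppose that the fields do not depend on $x^1$ and $x^2$. These two coordinates need not be spatial. The $\star$-product of such fields is the ordinary product. In twisted gravity this is why symmetric classical solutions survive the deformation \cite{twist}. Here the SW map remains nontrivial, so a calculation is needed. It is simplest to solve (\ref{SWA}) and (\ref{SWPhi}) directly along the straight path.

\subsection{Seiberg-Witten map}

Let $\iota_\alpha$ denote contraction with $\partial_\alpha$. For $\alpha=1,2$ we have $\iota_\alpha F=-DA_\alpha$. Consider the one-form
\begin{equation}
\zeta=\{A_1,\iota_2F\}-\{A_2,\iota_1F\}\ .
\end{equation}
An anticommutator of Lorentz generators is a combination of $1$ and $\gamma_5$, so $\zeta$ commutes with all the generators. For the same reason $\zeta_1=-[A_1^2,A_2]=0$, and similarly $\zeta_2=0$. Adding a multiple of $\zeta$ to $A$ therefore changes neither $A_\alpha$ nor $\iota_\alpha F$. It follows that (\ref{SWA}) is solved exactly by $\hat A=A-\frac i4t\theta\zeta$.

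The anticommutator is an invariant symmetric form on the Lorentz algebra. Using $D^2A_\alpha=[F,A_\alpha]$ and $F_{12}=[A_1,A_2]$, we get
\begin{equation}
\dd\zeta=2\{F_{12},F\}-2\{F_{1\mu},F_{2\nu}\}\,\dd x^\mu\dd x^\nu=2\,\iota_2\iota_1(F\wedge F)\ .
\end{equation}
Thus, at $t=1$,
\begin{equation}
\hat F=F+\frac{i\theta}{16}\cP+\gamma_5{\cal Q}\ ,\qquad\cP=\iota_2\iota_1(R^{ab}R_{ab})\ . \label{Fhat}
\end{equation}
The two-forms $\cP$ and ${\cal Q}$ are both proportional to $\dd x^0\dd x^3$. The value of ${\cal Q}$ will not be needed.

Equation (\ref{SWPhi}) for the vielbein now has coefficients independent of $t$:
\begin{equation}
\frac{\dd\hat e}{\dd t}=-\frac{i\theta}4\Big(\{A_1,[A_2,\hat e]\}-\{A_2,[A_1,\hat e]\}\Big)\ .
\end{equation}
Regard $\omega_\alpha$ and its dual $\tilde\omega_{\alpha\,ab}=\frac12\epsilon_{abcd}\omega_\alpha^{cd}$ as $4\times4$ matrices acting on the Lorentz index. By (\ref{Bx}), the right hand side is $\frac\theta4\gamma_5M\hat e$, with
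\begin{equation}
M=\tilde\omega_1\omega_2-\tilde\omega_2\omega_1\ .
\end{equation}
This matrix is covariant, since $D_\alpha e_\mu=\omega_\alpha e_\mu$ for $\alpha=1,2$. The solution is
\begin{equation}
\hat e=\frac{1+\gamma_5}2E_+^a\gamma_a+\frac{1-\gamma_5}2E_-^a\gamma_a\ ,\qquad E_\pm^a=\big(e^{\pm\theta M/4}\big)^a{}_b\,e^b\ . \label{Ehat}
\end{equation}
Its first order term agrees with Appendix B of \cite{DRS}.

\subsection{Action}

From (\ref{Ehat}),
\begin{equation}
\hat e\wedge\hat e=\Sigma^{ab}\gamma_{ab}+N\gamma_5\ ,\qquad\Sigma^{ab}=\tfrac12\big(E_+^aE_-^b-E_+^bE_-^a\big)\ ,\qquad N=\eta_{ab}E_+^aE_-^b\ .
\end{equation}
The three traces in the action are then
\begin{align}
\Tr\hat F\hat F\gamma_5&=-\frac i4\epsilon_{abcd}R^{ab}R^{cd}\ ,\nonumber\\
\Tr\hat F\hat e\hat e\gamma_5&=-i\epsilon_{abcd}R^{ab}\Sigma^{cd}+\frac{i\theta}4\cP N\ ,\\
\Tr\hat e\hat e\hat e\hat e\gamma_5&=-4i\epsilon_{abcd}\Sigma^{ab}\Sigma^{cd}\ .\nonumber
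\end{align}
In the language of forms, (\ref{S}) is $-\frac{il^2}{16\pi G_N}\int\Tr\big(\hat F\hat F-\frac1{2l^2}\hat F\hat e\hat e+\frac1{16l^4}\hat e\hat e\hat e\hat e\big)\gamma_5$. We obtain
\begin{equation}
S=-\frac{l^2}{64\pi G_N}\int\epsilon_{abcd}\Big(R^{ab}-\frac{\Sigma^{ab}}{l^2}\Big)\Big(R^{cd}-\frac{\Sigma^{cd}}{l^2}\Big)-\frac\theta{128\pi G_N}\int\cP N\ . \label{Sinv}
\end{equation}
The Lagrangian is an entire function of $\theta$, so in this sector the SW series converges for every $\theta$. It is even, because $\theta\to-\theta$ exchanges $E_+$ and $E_-$.

The series does not terminate in general. Suppose that the only components of $\omega_1$ and $\omega_2$ are $\omega_1^{1i}=y^i$ and $\omega_2^{2i}=w^i$, with $i=0,3$. Then $M$ is traceless and $M^2=m^2$, where $m=y^0w^3-y^3w^0$. In an eigenbasis of $M$ with eigenvalues $\mu_a=\pm m$, we have $\Sigma^{ab}=\cosh\big(\frac\theta4(\mu_a-\mu_b)\big)e^ae^b$. The cosmological term is therefore multiplied by $(2+\cosh\theta m)/3$.

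\subsection{Cosmologies and black branes}

Now let the fields depend on a single coordinate $s$, and let $\theta^{\mu\nu}$ be tangent to the slices of constant $s$. These slices are three dimensional, so $\theta^{\mu\nu}$ has rank two and (\ref{Sinv}) applies after a linear change of their coordinates $x^i$.

The Lagrangian has no explicit dependence on $x^i$. Its Euler-Lagrange expressions, evaluated on such fields, are therefore those of the reduced Lagrangian in which all field components are functions of $s$.

Split the Lorentz index into a normal value $n$ and three tangential values $I$. We take $n=0$ if $s$ is a time, and $n=3$ otherwise. Consider the fields
\begin{equation}
e^n=f(s)\dd s\ ,\quad e^I=h^I_i(s)\dd x^i\ ,\quad\omega^{nI}=P^I_i(s)\dd x^i\ ,\quad\omega^{IJ}=Q^{IJ}(s)\dd s\ . \label{ansatz}
\end{equation}
They include every metric $\pm f^2\dd s^2+g_{ij}(s)\dd x^i\dd x^j$ with its Levi-Civita connection.

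For these fields $\omega_1$ and $\omega_2$ have only $(nI)$ components, so their duals have only $(IJ)$ components. Hence the only entries of $M$ are $M^I{}_n$, and $M^2=0$. It follows that
\begin{equation}
E_\pm=e\pm\tfrac\theta4Me\ ,\qquad(Me)^a\propto\dd s\ .
\end{equation}
In $\Sigma^{ab}$ the terms linear in $\theta$ cancel, and the quadratic term contains $\dd s\wedge\dd s$. So $\Sigma^{ab}=e^ae^b$. Both $N=\frac\theta2(Me)^ae_a$ and $\cP$ contain $\dd s$, so $\cP N=0$. Thus $S=S_0$ on the whole family (\ref{ansatz}).

It remains to examine variations that leave this family. We use the principle of symmetric criticality \cite{Palais} for the reflection $x^i\to-x^i$, combined with a change of sign for each index $I$. Among the fields depending only on $s$, its fixed points are exactly (\ref{ansatz}).

The reflection preserves $\theta^{ij}$. It reverses the sign of the dual $\tilde\omega$, and so exchanges $E_+$ and $E_-$. Consequently $\Sigma^{ab}$ transforms as a tensor, while $N$ acquires the same extra sign as $\epsilon_{abcd}$. This sign is compensated by the reversal of orientation, and both $S$ and $S_0$ are invariant.

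At a fixed point, the first variation of $S-S_0$ therefore vanishes in every odd direction. It also vanishes in every even direction, since $S=S_0$ on the family. We conclude that, on the fields (\ref{ansatz}), the full NC field equations are identical to the commutative ones for all $\theta$.

In particular, the planar AdS black hole
\begin{equation}
\dd s^2=V\dd t^2-\frac{\dd r^2}V-\frac{r^2}{l^2}(\dd x^2+\dd y^2)\ ,\qquad V=\frac{r^2}{l^2}-\frac\mu r\ ,
\end{equation}
is an exact solution for any $\theta^{\mu\nu}$ along $t$, $x$, $y$. Its surface gravity is unchanged. The case $\mu=0$ is AdS in Poincar\'e coordinates.

Likewise, for $\theta^{0i}=0$ in comoving coordinates, every Bianchi I solution of Einstein's equations with a cosmological constant is exact. If an ordinary matter action is added, the spatially flat Friedmann equations hold without correction. It was suggested in \cite{DRS} that the NC terms might drive inflation. For spatial noncommutativity they have no effect on these backgrounds, at any order.

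\section{Conclusion}

We have extended the covariant second order action of AdS-inspired NC gravity to all orders. The result (\ref{main}) rests on three steps: the operator equation (\ref{flow}), the formula (\ref{master}) for the action, and the exact propagator (\ref{T}). None of them uses the gauge group or the form of the Lagrangian. The formula $\Tr\cT^\top W(\cT\nabla,\cT\Phi)$ therefore also gives the Einstein-Cartan action of \cite{ACD}, for constant $\theta^{\mu\nu}$, and the $SO(2,3)_\star$ actions of \cite{SO23} to all orders.

The result has two limitations. For general fields it is an identity of formal power series, and we make no claim of convergence. The constant abelian field already has a pole at finite $\theta$. Also, for rank four the closed form belongs to the broken path of Section 4.4. Along the straight path the $n$th order term is $\frac1{n!}\Tr\cD_\theta^nW$, and we have not summed this series.

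For translation invariant fields there is no convergence problem, and (\ref{Sinv}) defines the action at finite $\theta$. The homogeneous backgrounds of Section 5.3 are undeformed. Effects of noncommutativity in cosmology should therefore be sought in other backgrounds, in nonzero $\theta^{0i}$, or in perturbations. The action (\ref{Sinv}) describes exactly those perturbations that propagate orthogonally to the NC plane, and it would be interesting to find their spectrum during inflation.

\appendix

\section{The $\gamma$-matrices}

We use $\eta_{ab}={\rm diag}(+,-,-,-)$, $\epsilon^{0123}=-\epsilon_{0123}=1$, $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$ and $\gamma_{ab}=\frac12[\gamma_a,\gamma_b]$. Then
\begin{align}
[\gamma_{ab},\gamma_c]&=2(\eta_{bc}\gamma_a-\eta_{ac}\gamma_b)\ ,\nonumber\\
\{\gamma_{ab},\gamma_{cd}\}&=-2(\eta_{ac}\eta_{bd}-\eta_{ad}\eta_{bc}+i\epsilon_{abcd}\gamma_5)\ ,\nonumber\\
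\gamma_5\gamma_{ab}&=\tfrac i2\epsilon_{abcd}\gamma^{cd}\ ,\nonumber\\
\Tr(\gamma_{ab}\gamma_{cd}\gamma_5)&=-4i\epsilon_{abcd}\ .
\end{align}
For $B=\frac14B^{ab}\gamma_{ab}$, $x=x^a\gamma_a$ and $\tilde B_{ab}=\frac12\epsilon_{abcd}B^{cd}$, it follows that
\begin{equation}
[B,x]=B^a{}_bx^b\gamma_a\ ,\qquad\{B,x\}=\gamma_5[\gamma_5B,x]=i\gamma_5\tilde B^a{}_bx^b\gamma_a\ . \label{Bx}
\end{equation}

\section{The Birkhoff factor}

Let $(\ )_+$ retain the strictly positive powers of $\lambda$, and put $q=1-e^{-\tau H}$. The conditions imposed on (\ref{birkhoff}) say that $g=1+(g)_+$ and $(ge^{-\tau H})_+=0$. Equivalently,
\begin{equation}
g=1+(gq)_+\ .
\end{equation}
Since $q=O(\tau)$, this equation has a unique solution, obtained by the usual iteration \cite{Baxter}:
\begin{equation}
g=1+(q)_++\big((q)_+q\big)_++\Big(\big((q)_+q\big)_+q\Big)_++\dots\ . \label{iter}
\end{equation}

The coefficients can be given without recursion. Write
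\begin{equation}
H=\lambda^{-1}H_{-1}+H_0+\lambda H_1\ ,\qquad H_{-1}=u^2\ ,\quad H_0=\{u,v\}\ ,\quad H_1=v^2\ .
\end{equation}
For a word $\varepsilon\in\{-1,0,1\}^n$, let $\sigma_j=\varepsilon_1+\dots+\varepsilon_j$ and $P(\varepsilon)=\{j<n:\sigma_j>0\}$.

A term of (\ref{iter}) with $k$ factors $q$ cuts the word into blocks of lengths $n_1,\dots,n_k$, with weight $(-1)^{n+k}\tau^n/(n_1!\cdots n_k!)$. It survives the projections precisely when $\sigma_n>0$ and the set $I$ of the $k-1$ cuts lies in $P(\varepsilon)$.

The multinomial coefficient $n!/(n_1!\cdots n_k!)$ counts the permutations of $n$ objects whose descent set is contained in $I$. By inclusion and exclusion \cite{Stanley}, its sum over $I\subseteq P$ with signs $(-1)^{|P|-|I|}$ is the number $\beta_n(P)$ of permutations whose descent set is exactly $P$. Hence
\begin{equation}
g=1+\sum_{n\ge1}\frac{\tau^n}{n!}\sum_{\varepsilon:\ \sigma_n>0}(-1)^{n-1-|P(\varepsilon)|}\,\beta_n\big(P(\varepsilon)\big)\,\lambda^{\sigma_n}H_{\varepsilon_1}\cdots H_{\varepsilon_n}\ . \label{gexplicit}
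\end{equation}
The first terms are
\begin{equation}
g=1+\tau\lambda v^2+\frac{\tau^2}2\Big(\lambda^2v^4+\lambda[v^2,\{u,v\}]\Big)+O(\tau^3)\ ,
\end{equation}
in agreement with (\ref{gprime}).

\end{document}
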